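\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\compl}{\mathsf{c}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Imaginary projections of complex conics]{Imaginary projections of complex conics:\\ A short proof of the classification}
\author{Claude}
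\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The imaginary projection $\I(p)$ of a complex polynomial $p$ is the set of imaginary parts of its zeros. Gardoll, Sayyary Namin and Theobald classified the components of the complement of $\I(p)$ for complex conics and studied their spectrahedrality. We give a short, self-contained proof of this classification, including an isolated point that is missing from its original statement. The proof needs no resultants, computer algebra or several complex variables. It also determines exactly which conics have a non-spectrahedral component and which ones project onto the whole plane.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $p\in\C[z_1,\dots,z_n]$ with zero set $\V(p)\subseteq\C^n$, J\"orgens, Theobald and de~Wolff \cite{jtw} introduced the \emph{imaginary projection}
\[
\I(p)=\{\im\z:\z\in\V(p)\}\subseteq\R^n .
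\]
One motivation is stability, since $p$ is stable exactly when $\I(p)$ misses the open positive orthant. Another is hyperbolicity. For a real homogeneous polynomial, the components of the complement $\I(p)^\compl$ are the hyperbolicity cones \cite{jt}, so it is natural to ask when complement components are described by linear matrix inequalities.

Real quadratics were treated in \cite{jtw}. Gardoll, Sayyary Namin and Theobald \cite[Theorem~5.1]{gst} then classified $\I(p)^\compl$ for complex conics, according to the roots of the initial form. Theirs is the only earlier proof that we know. Its difficult case is that of two distinct non-real roots. To count the components there, it uses the convexity theorem of \cite{jtw}, which rests on Bochner's tube theorem. To obtain a non-spectrahedral component, it eliminates a variable in an example and analyzes the real roots of the resulting quartic. This gives a boundary polynomial of degree eight, whose irreducibility is checked with \textsc{Maple} before the rigid convexity criterion of Helton and Vinnikov \cite{hv} is applied.

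Our goal is to prove the classification, Theorem~\ref{th:main}, without these tools. Two observations replace them. First, if the initial form has no real root, then $\I(p)$ meets every line in a union of unbounded intervals. Hence the \emph{whole} complement is convex, and there are no components to count. See Theorem~\ref{th:curves}.

Second, one does not need the equation of the boundary. Boundary points have the form $\im\w(t)$, where $\w(t)$ involves one square root. Unless the roots of the initial form are conjugate, analytic continuation around a branch point turns $\im\w(t)$ into $\ii\re\w(t)$. But the determinant of a monic symmetric pencil has no purely imaginary zeros. This rules out a spectrahedral description for all such conics at once. See Theorem~\ref{th:nonspec}. Along the way, Corollary~\ref{co:plane} answers \cite[Question~6.2]{gst}.

Several ingredients come from earlier work. The division into five types and, up to small changes, the normal forms are those of \cite{gst}. The formulas for the three types with a real root are also found there, and we derive them directly. Following the roots of $p$ over a line is an idea from \cite[Lemma~6.1]{gst}. What we add is that the unboundedness of \emph{each} branch already gives convexity. The property of determinants that we use is part of the easy direction of \cite{hv}. Locating boundary points by real tangent directions is familiar for amoebas \cite{mikhalkin}, where the critical curve has also been complexified by pairing a curve with its conjugate, see for example \cite{nisse}.

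Section~\ref{se:prelim} fixes the notation, and Section~\ref{se:curves} proves the convexity statement. The classification is stated in Section~\ref{se:main} and proved in Sections~\ref{se:hyp} and~\ref{se:nonhyp}. Section~\ref{se:outlook} ends with a question.

\section{Preliminaries and background}\label{se:prelim}

Throughout, $p\in\C[z_1,z_2]$, $z_j=x_j+\ii y_j$, and
\[
K:=\I(p)^\compl=\R^2\setminus\I(p).
\]
A \emph{complex conic} is a polynomial $p$ of total degree two. The \emph{initial form} $\init(p)$ is the homogeneous part of highest degree, and its roots are taken in the complex projective line.

An \emph{admissible change} replaces $p(\z)$ by $c\,p(M\z+\mathbf{v})$, where $c\in\C\setminus\{0\}$, $M\in\GL_2(\R)$ and $\mathbf{v}\in\C^2$. Since $\im(M\z+\mathbf{v})=M\im\z+\im\mathbf{v}$, it moves $K$ by a real affine bijection. It moves the roots of $\init(p)$ by a real projective transformation. All properties considered below are therefore preserved.

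A \emph{pencil} is an expression $A(\y)=A_0+y_1A_1+y_2A_2$ with real symmetric matrices $A_j$, and $\{\y\in\R^2:A(\y)\succeq0\}$ is a \emph{spectrahedron}. As in \cite{gst}, strict conditions are also allowed. We call a set \emph{spectrahedral} if it has the form
\[
\{\y\in\R^2:A(\y)\succeq0,\ B(\y)\succ0\}
\]
for pencils $A$ and $B$, where either condition may be absent. If such a set is non-empty, its closure is the spectrahedron given by $A(\y)\oplus B(\y)\succeq0$. Examples are the sets defined by finitely many weak or strict linear inequalities, and the sets
\begin{equation}\label{eq:lmi}
\{\ell_1>0,\ \ell_1\ell_2>\ell_3^2\}
=\left\{\begin{pmatrix}\ell_1&\ell_3\\ \ell_3&\ell_2\end{pmatrix}\succ0\right\}
\end{equation}
for real affine functions $\ell_1,\ell_2,\ell_3$.

Finally, the roots of a monic polynomial of degree $d$ whose coefficients are complex polynomials in $t\in\R$ can be listed as $d$ continuous functions on $\R$ \cite[Theorem~II.5.2]{kato}. The classification only needs $d=2$. In that case this follows from the quadratic formula, because each linear factor of the discriminant has a continuous square root on $\R$.

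\section{Plane curves without real points at infinity}\label{se:curves}

The following argument does not depend on the degree.

\begin{theorem}\label{th:curves}
Let $p\in\C[z_1,z_2]$ have degree $d\ge1$, and suppose that $\init(p)$ has no real root. Then $K$ is open, convex and bounded. If, moreover, $\init(p)$ has a root of multiplicity $d$, then $K$ is empty.
\end{theorem}

\begin{proof}
A sequence $\z^{(k)}\in\V(p)$ with bounded imaginary parts is bounded. Otherwise a subsequence of $\z^{(k)}/\|\z^{(k)}\|$ would converge to a real unit vector at which $\init(p)$ vanishes. Passing to convergent subsequences, we see that $\I(p)$ is closed. So $K$ is open.

Let $L\subset\R^2$ be any affine line. After an admissible change, $L$ is the $y_1$-axis and $\init(p)=\prod_j(z_1-\alpha_jz_2)$ with $\alpha_j\notin\R$. For real $t$, write $p(z_1,t)=\prod_j(z_1-r_j(t))$ with continuous functions $r_j$. Identifying $L$ with $\R$, we have
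\[
\I(p)\cap L=J_1\cup\dots\cup J_d,\qquad J_j:=\{\im r_j(t):t\in\R\}.
\]
As $|t|\to\infty$, the polynomial $t^{-d}p(ts,t)$ in $s$ tends to $\prod_j(s-\alpha_j)$. Thus the unordered tuple $(r_j(t)/t)_j$ tends to $(\alpha_j)_j$, and $|\im r_j(t)|\to\infty$ for every $j$. Each $J_j$ is therefore an unbounded interval, so $\R\setminus J_j$ is convex. Hence $K\cap L$ is convex.

Furthermore, for large $|t|$ of either sign, some $r_j(t)/t$ is close to $\alpha_1$. So one of the intervals $J_j$ is unbounded above and one is unbounded below, and $K\cap L$ is bounded. Since $L$ was arbitrary, $K$ is convex and contains no ray. An open convex set without a ray is bounded.

If all $\alpha_j$ are equal, then $\im r_1(t)/t\to\im\alpha_1\ne0$ as $t\to\pm\infty$. Hence $J_1=\R$, and $K$ misses every line.
\end{proof}

\section{The classification of complex conics}\label{se:main}

Following \cite{gst}, we assign a type to a complex conic according to the roots of its initial form.
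\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\multicolumn{2}{l}{\emph{Hyperbolic initial form}}&\multicolumn{2}{l}{\emph{Non-hyperbolic initial form}}\\[1mm]
(1a)&a double real root&(2a)&a double non-real root\\
(1b)&two distinct real roots&(2b)&one real and one non-real root\\
&&(2c)&two distinct non-real roots
\end{tabular}
\end{center}

\begin{theorem}[\textbf{Topological classification}]\label{th:main}
According to the type of the complex conic $p$, the set $K=\I(p)^\compl$ is
\begin{itemize}
\item[(1a)] a union of one, two or three unbounded components;
\item[(1b)] a union of four unbounded components and at most one isolated point;
\item[(2a)] empty;
\item[(2b)] empty, a point, or an open line segment;
\item[(2c)] empty, or one bounded component, which is open and convex.
\end{itemize}
In the first four types, every component is spectrahedral. In type {\rm(2c)}, a non-empty $K$ is spectrahedral if and only if the two roots are complex conjugate. All these possibilities occur.
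\end{theorem}

\begin{remark}
The statement of \cite[Theorem~5.1]{gst} does not list the isolated point in (1b), although it is visible in formula (1b) of \cite[Section~4.1]{gst}. It cannot be left out. By Section~\ref{se:1b}, it occurs for $z_1z_2-\gamma$ exactly when $\gamma\notin\R$. In type (2c), the original theorem asserts that $K$ may be open and may fail to be spectrahedral, and Theorem~\ref{th:main} sharpens both assertions.
\end{remark}

Type (2a) is already settled by Theorem~\ref{th:curves}. For the other types we use normal forms.

\begin{lemma}[\textbf{Normal forms}]\label{le:normal}
An admissible change brings a complex conic of the indicated type to the following form, with $\gamma\in\C$.
\begin{itemize}
\item[(1a)] A polynomial in $z_2$ alone, or $z_1-\gamma z_2^2$ with $\gamma\neq0$.
\item[(1b)] $z_1z_2-\gamma$.
\item[(2b)] $z_2(z_1-\ii z_2)-\gamma$.
\item[(2c)] $(z_1-\alpha z_2)(z_1-\beta z_2)-\gamma$ with distinct $\alpha,\beta\notin\R$. If the roots are conjugate, one can take $z_1^2+z_2^2-\gamma$.
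\end{itemize}
\end{lemma}

\begin{proof}
Take the distinct real linear factors of $\init(p)$ as coordinates. A factor $z_1-\alpha z_2$ with $\alpha\notin\R$ becomes $z_1-\ii z_2$ in the new coordinates $z_1-(\re\alpha)z_2$ and $(\im\alpha)z_2$. Up to scaling, this gives the stated initial forms. If the roots are distinct, then $\init(p)$ is non-degenerate and a translation removes the linear terms. In type (1a), complete the square in $z_2$ and, if $z_1$ occurs, absorb the constant into $z_1$.
\end{proof}

From now on $p$ is in normal form, and $\gamma=a+\ii b$ with $a,b\in\R$.

\section{Complex conics with hyperbolic initial form}\label{se:hyp}

\subsection{A double real root (1a)}
If $p$ depends only on $z_2$, then $\I(p)$ consists of one or two horizontal lines, as for $z_2^2$ and $z_2^2+1$. The components of $K$ are two open half-planes and, in the second case, an open strip.

On the parabola $z_1=\gamma z_2^2$ we have $y_1=b(x_2^2-y_2^2)+2ax_2y_2$, where $x_2$ is free. If $b=0$, then $K$ consists of the two open rays forming $\{y_2=0,\ y_1\ne0\}$. If $b\neq0$, the equation reads $by_1+|\gamma|^2y_2^2=(bx_2+ay_2)^2$. Hence
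\[
K=\{\y:-by_1>|\gamma|^2y_2^2\},
\]
which is one unbounded component of the form~\eqref{eq:lmi}.

\subsection{Two distinct real roots (1b)}\label{se:1b}
With $m=y_1y_2$, the equation $z_1z_2=\gamma$ reads
\begin{equation}\label{eq:1b}
x_1x_2=m+a,\qquad x_1y_2+x_2y_1=b.
\end{equation}
For $m\neq0$, this asks for two real numbers $x_1y_2$ and $x_2y_1$ with sum $b$ and product $m(m+a)$. They exist if and only if $4m(m+a)\le b^2$, that is, $|2m+a|\le|\gamma|$. So $K$ meets the open quadrant with signs $\eps\in\{\pm1\}^2$ in
\[
K_\eps=\{\eps_1y_1>0,\ (\eps_1y_1)(\eps_2y_2)>c_\eps\},\qquad c_\eps=\tfrac12(|\gamma|-\eps_1\eps_2a)\ge0 .
\]
These four sets are unbounded and of the form~\eqref{eq:lmi}.

At the origin, \eqref{eq:1b} is unsolvable exactly when $b\ne0$. At any other point of the axes, it is unsolvable exactly when $b=0$ and $a\ne0$. Thus $K$ is the union of the following sets.
\begin{itemize}
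\item If $\gamma=0$: the four open quadrants.
\item If $\gamma\notin\R$: the origin and the four sets $K_\eps$, all with $c_\eps>0$.
\item If $\gamma\in\R\setminus\{0\}$: the two sets $K_\eps$ with $c_\eps>0$ and, for the two opposite sign vectors with $c_\eps=0$, the punctured closed quadrants
\[
\{\eps_1y_1\ge0,\ \eps_2y_2\ge0,\ \eps_1y_1+\eps_2y_2>0\}.
\]
\end{itemize}
In each case the listed sets are spectrahedral, hence convex, and none meets the closure of another. They are therefore the components of $K$.

\section{Complex conics with non-hyperbolic initial form}\label{se:nonhyp}

\subsection{One real and one non-real root (2b)}
If $\gamma=0$, then $\V(p)$ contains the line $z_1=\ii z_2$, which projects onto $\R^2$. Otherwise $\V(p)$ is the graph $z_1=\ii z_2+\gamma/z_2$, on which
\[
y_1=x_2+\im(\gamma/z_2).
\]
For fixed $y_2\ne0$, the last term is a bounded continuous function of $x_2$, so $y_1$ takes every real value. For $y_2=0$, we have $y_1=x_2+b/x_2$ with $x_2\ne0$. Hence $K$ is empty if $b<0$, the origin if $b=0$, and the segment $\{y_2=0,\ |y_1|<2\sqrt b\}$ if $b>0$. The point and the segment are defined by linear inequalities, so they are spectrahedral.

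\subsection{Two distinct non-real roots (2c)}
Here
\begin{equation}\label{eq:2c}
p=(z_1-\alpha z_2)(z_1-\beta z_2)-\gamma,\qquad \alpha,\beta\notin\R,\quad\alpha\ne\beta .
\end{equation}
By Theorem~\ref{th:curves}, $K$ is open, convex and bounded. Since $p$ is even, $K=-K$. So $K$ is non-empty if and only if it contains the origin, which proves the following.

\begin{corollary}\label{co:plane}
A conic~\eqref{eq:2c} satisfies $\I(p)=\R^2$ if and only if it has a real zero.
\end{corollary}

It remains to decide when $K$ is spectrahedral.

\begin{theorem}\label{th:nonspec}
Let $p$ be as in~\eqref{eq:2c}, with $K\ne\emptyset$. If $\beta=\bar\alpha$, then $K$ is the interior of an ellipse and is spectrahedral. Otherwise the closure $\overline K$ is not a spectrahedron, and so $K$ is not spectrahedral.
\end{theorem}

\begin{proof}
If $\beta=\bar\alpha$, we may take $p=z_1^2+z_2^2-\gamma$. Then $K$ is invariant under rotations, so it is an open disc about the origin, of some radius $r$. This is~\eqref{eq:lmi} with $(\ell_1,\ell_2,\ell_3)=(r+y_1,r-y_1,y_2)$.

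Now let $\beta\ne\bar\alpha$, and suppose that $\overline K=\{A_0+y_1A_1+y_2A_2\succeq0\}$. The origin is an interior point, so $A_0\succeq0$ and $A_0\pm\delta A_j\succeq0$ for small $\delta>0$. This forces $\ker A_0\subseteq\ker A_j$. After restricting to $(\ker A_0)^\perp$ and applying a congruence, we may assume $A_0=I$. The polynomial
\[
f(\y)=\det(I+y_1A_1+y_2A_2)
\]
vanishes on $\partial\overline K=\partial K$. It has no zero in $\ii\R^2$, because real symmetric matrices have real eigenvalues. We will produce such a zero.

Use the coordinates $u=z_1-\alpha z_2$ and $v=z_1-\beta z_2$ on $\C^2$. Since $\mathbf 0\in K$, we have $\gamma\ne0$, and $\V(p)=\{uv=\gamma\}$ is smooth. As $K$ is open, each point of $\partial K$ equals $\im\z$ for some $\z\in\V(p)$. This point is not interior to $\I(p)$. By the inverse function theorem, the differential of $\im\colon\V(p)\to\R^2$ at $\z$ has a non-zero kernel. In other words, $\V(p)$ has a non-zero real tangent vector at $\z$.

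The vector $(1,0)$ is tangent only at the two points with $u+v=0$. For $t\in\R$, the vector $(t,1)$ is tangent where $(t-\alpha)v+(t-\beta)u=0$. This happens at the two points $\z=\pm\w(t)$, where $\w(t)$ is given by
\begin{equation}\label{eq:w}
(u,v)=\sqrt{\frac{\gamma}{(t-\alpha)(\beta-t)}}\;\,(t-\alpha,\ \beta-t).
\end{equation}
Fix a holomorphic branch of the square root on a strip around $\R$, and put $\w^*(t)=\overline{\w(\bar t)}$. The set $\partial K=-\partial K$ is uncountable, so $\im\w(t)\in\partial K$ for uncountably many real $t$. By the identity theorem,
\begin{equation}\label{eq:identity}
f\left(\frac{\w(t)-\w^*(t)}{2\ii}\right)=0
\end{equation}
on the whole strip.

By~\eqref{eq:w}, the only singularities of $\w$ in $\C$ are the branch points $\alpha,\beta$, and those of $\w^*$ are $\bar\alpha,\bar\beta$. These four points are distinct. Continue~\eqref{eq:identity} analytically along a loop based at $0$ that winds once around $\alpha$ and not around the other three points. Then $\w$ returns as $-\w$, while $\w^*$ is unchanged. At $t=0$ we obtain
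\[
0=f\left(\frac{-\w(0)-\overline{\w(0)}}{2\ii}\right)=f\bigl(\ii\re\w(0)\bigr),
\]
a contradiction.
\end{proof}

\begin{example}
The conic $z_1^2+z_2^2$ has a real zero, so $K$ is empty. The conic $z_1^2+z_2^2+1$ has none, and $K$ is a disc. The conic $z_1^2+\ii z_2^2+\ii/4$ from \cite[Example~3.2]{gst} has no real zero either, since its imaginary part is positive on $\R^2$. The roots $\pm e^{-\ii\pi/4}$ of its initial form are not conjugate, so $K$ is non-empty and not spectrahedral.
\end{example}

All possibilities in type (2c) thus occur, and Theorem~\ref{th:main} is proved.

\section{Conclusion and open questions}\label{se:outlook}

Theorem~\ref{th:curves} shows that, in every degree, a plane curve without real points at infinity has at most one component in the complement of its imaginary projection. For conics, central symmetry decides whether this component exists, and a single square root decides whether it is spectrahedral. Both steps use features of degree two.

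\begin{question}
Let $p\in\C[z_1,z_2]$ have degree greater than two and an initial form without real roots. When is $\I(p)^\compl$ non-empty, and when is it spectrahedral?
\end{question}

\end{document}
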